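\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[a4paper,body={15cm,23cm}]{geometry}
\usepackage{lmodern, mathtools, amssymb, amsthm, booktabs, enumitem, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rk}{rk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QZp}{\QQ_p/\ZZ_p}
\newcommand{\twist}[1]{\breve{#1}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}
\title{Mordell-Weil groups in unramified dihedral extensions}
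\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Vavasour and Wuthrich on the Galois module structure of the points on an elliptic curve in a dihedral extension of degree $2p$.
  It works directly with Cassels' duality theorems for the curve, and it shows that the local information in their statement is not needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K/k$ be a Galois extension of number fields whose group $G$ is dihedral of order $2p$, and let $E$ be an elliptic curve over $k$.
Denote by $F$ the quadratic extension of $k$ inside $K$ and by $\twist{E}$ the corresponding twist of $E$.
We wish to identify the $\ZZ_p[G]$-module $M=E(K)\otimes\ZZ_p$ from the arithmetic of $E$ and $\twist{E}$ over $k$.

Our standing assumptions, all of which are made by Vavasour and Wuthrich in~\cite{vw}, are that $p$ is an \textbf{odd prime}, that \textbf{$E(K)$ has no point of order $p$} and that \textbf{the $p$-primary part of $\Sha(E/K)$ is finite}.
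Write $B=\ZZ_p[G/H]$, where $H$ is a subgroup of order~$2$, and write $\twist{B}$ for its twist by the quadratic character of $G$.

\begin{thm}\label{main_thm}
  Suppose that
  \begin{enumerate}[nosep,label={\textup{(\roman*)}}]
    \item\label{sha_hyp} $\Sha(E/k)[p]=0$ and $\Sha(\twist{E}/k)[p]=0$;
    \item\label{loc_hyp} no place ramifies in $K/F$, and the places of $F$ above $v$ split in $K$ whenever $p$ divides the Tamagawa number of $E$ or of $\twist{E}$ at the place $v$ of $k$;
    \item\label{rk_hyp} $\rk E(k)+\rk\twist{E}(k)\leq 1$.
  \end{enumerate}
  Then $\Sha(E/K)[p^\infty]=0$, and $M$ is given up to $\ZZ_p[G]$-isomorphism by the following table.
  \begin{center}
    \begin{tabular}{rccc}
      \toprule
      $\bigl(\rk E(k),\rk\twist{E}(k)\bigr)$ & $(0,0)$ & $(1,0)$ & $(0,1)$ \\
      \midrule
      $M$ & $0$ & $B$ & $\twist{B}$ \\
      $\rk E(K)$ & $0$ & $p$ & $p$ \\
      \bottomrule
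    \end{tabular}
  \end{center}
\end{thm}

Under these hypotheses, Theorem~1 in~\cite{vw} asserts that the two ranks together with local information determine $M$, and that $\rk E(K)\in\{0,1,p\}$.
The above contains that statement, and it shows in addition that rank $1$ does not occur.

Inflation-restriction and Nakayama's lemma quickly reduce the theorem to showing that $M$ is not the trivial module $\ZZ_p$.
This is where the difficulty lies.
We settle it by playing the two equalities
\[
  H^2(N,\ZZ_p)\cong\ZZ/p\ZZ \qquad\text{and}\qquad H^2(G,\ZZ_p)=0
\]
against each other, where $N=\Gal(K/F)$.
Suppose that $M\cong\ZZ_p$.
By the first equality, $N$ fixes at most $p$ elements of $\Sha(E/K)[p^\infty]$, and the Cassels-Tate pairing then forces this group to be zero.
So torsors over $K$ are determined by their localisations.
By the second equality, $G$-invariant torsors descend to $k$, and this produces a torsor over $k$ that violates the reciprocity law.

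There are two earlier ways to decide between $\ZZ_p$ and $B$.
In~\cite{vw}, a control theorem for Selmer groups is combined with the classification of $\ZZ_p[G]$-lattices and the calculation of their regulator constants.
These constants are related to Tamagawa numbers by Theorem~2.3 in~\cite{dd}, which rests on the invariance of the Birch and Swinnerton-Dyer quotient under an isogeny between products of Weil restrictions of $E$.

The other way is due to Mazur and Rubin~\cite{mr}.
Their lower bound for Selmer ranks in dihedral extensions also excludes rank~$1$ here.
It is obtained by comparing self-dual Selmer structures for $E$ and for an abelian variety of dimension $p-1$, for which special pairings have to be built because it need not have a polarisation of degree prime to $p$.
From this bound, Burns, Macias Castillo and Wuthrich deduce in Corollary~2.10(ii) of~\cite{bmw} the projectivity of $M$ and the vanishing of $\Sha(E/K)[p^\infty]$ when $\rk E(F)=1$.
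That is the statement closest to Theorem~\ref{main_thm}.
It allows larger dihedral groups and some ramification, but it asks, among other things, that the places above $p$ split in $F/k$ and are of good reduction.

What we offer is therefore the proof, more than the sharper conclusion.
It needs no Selmer groups, no auxiliary abelian varieties, no classification of lattices and no parity theorem.
Its only deep ingredients are Cassels' pairing and his exact sequence for $E$ itself, and both earlier approaches already depend on this pairing and on global duality.

Several of the ideas are borrowed.
The calculation in Proposition~\ref{pairing_prop} is Gelfand's trick for the pair $(G,H)$.
Combining the Cassels-Tate pairing with a reflection in $G$ is a device found in Appendix~A of~\cite{mr} and, for primes not dividing the order of the rotation group, in~\cite{bell}.
Cassels' sequences over two fields are compared in~\cite{ga,yu} and in Section~6 of~\cite{vw}.
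Our use of $H^2(G,\ZZ_p)=0$ was suggested by the vanishing of anticyclotomic heights on the eigenspaces of complex conjugation, as in~\cite{bd}.

After fixing notations, we prove the one local fact we need in Section~\ref{local_sec}.
Section~\ref{rep_sec} treats $\ZZ_p[G]$-modules with a single generator, and Section~\ref{descent_sec} recalls Cassels' theorems and carries out the descent from $K$ to $F$.
The theorem is proved in Section~\ref{galmod_sec}.

\section{Notations}

We fix generators $\tau$ of $N$ and $\sigma$ of $H$, so that $\tau^p=\sigma^2=1$ and $\sigma\tau=\tau^{-1}\sigma$.
By $\twist{\ZZ}_p$ we mean $\ZZ_p$ with $\tau$ acting as $1$ and $\sigma$ as $-1$.
For a $\ZZ_p[G]$-module $X$, we set $\twist{X}=X\otimes\twist{\ZZ}_p$ and $X_N=X/(\tau-1)X$.
A lattice is a $\ZZ_p[G]$-module that is free of finite rank over $\ZZ_p$.
Thus $M$ is a lattice and $\twist{E}(K)\otimes\ZZ_p\cong\twist{M}$.

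The completion of a number field $L$ at a place $v$ is $L_v$, and for finite $v$ its residue field is $\FF_v$.
For a finite place $v$ of $k$, the Tamagawa number of $E$ is $c_v$.
For a finite extension $L$ of $k$, we put
\[
  W_L=H^1(L,E)[p^\infty] \qquad\text{and}\qquad V_L=\bigoplus_{v} H^1(L_v,E)[p^\infty],
\]
where $v$ runs through all places of $L$.
The kernel of the localisation map $\loc\colon W_L\to V_L$ is $\Sha_L=\Sha(E/L)[p^\infty]$.
All restriction maps are called $\res$; they commute with $\loc$.
The group $G$ acts on $W_K$ and $V_K$, compatibly with $\loc$, and it fixes the images of $W_k$ and $V_k$ pointwise.

\section{The local restriction}\label{local_sec}

The following lemma is a standard consequence of Lang's theorem; compare Proposition~I.3.8 in~\cite{milne}.
We include the argument for completeness.

\begin{lem}\label{unram_lem}
  Let $v$ be a finite place of $k$ with $p\nmid c_v$ and let $K_w/k_v$ be unramified of degree $p$, with Galois group $\Gamma$.
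  Then $H^1\bigl(\Gamma,E(K_w)\bigr)=0$.
\end{lem}
\begin{proof}
  Take a minimal Weierstrass equation over $k_v$.
  The group $E_0(K_w)$ of points with non-singular reduction is complete for the usual filtration coming from the formal group.
  The successive quotients are the groups of $\FF_w$-points of connected algebraic groups over $\FF_v$, namely the non-singular part of the reduced curve followed by copies of the additive group.
  By Lang's theorem~\cite{lang}, $H^1(\Gamma,\cdot)$ vanishes on every group of this kind.
  Successive approximation gives $H^1\bigl(\Gamma,E_0(K_w)\bigr)=0$.

  It follows that the finite group $\Phi=E(K_w)/E_0(K_w)$ satisfies $\Phi^\Gamma=E(k_v)/E_0(k_v)$.
  Counting orbits, we get $\lvert\Phi\rvert\equiv\lvert\Phi^\Gamma\rvert=c_v\not\equiv 0\pmod p$.
  Hence $H^1(\Gamma,\Phi)=0$ as well, and the lemma follows.
\end{proof}

\begin{prop}\label{local_prop}
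  Under hypothesis~\ref{loc_hyp}, the restriction maps $V_k\to V_F\to V_K$ are injective.
\end{prop}
\begin{proof}
  The first map is injective because the local degrees of $F/k$ are prime to $p$.
  For the second, let $w\mid u\mid v$ be places of $K$, $F$ and $k$.
  The kernel of $H^1(F_u,E)\to H^1(K_w,E)$ is $H^1\bigl(\Gal(K_w/F_u),E(K_w)\bigr)$, which is zero if $u$ splits in $K$.

  Otherwise $u$ is finite and $K_w/F_u$ is unramified of degree $p$, so the decomposition group of $w$ is $N$ or $G$.
  If it were $G$, the inertia group would be a normal subgroup of $G$ meeting $N$ trivially.
  It would then be trivial and $G$ would be cyclic, which is absurd.
  Therefore $F_u=k_v$.
  Since $p\nmid c_v$ by~\ref{loc_hyp}, Lemma~\ref{unram_lem} applies.
\end{proof}

\section{Representation theory}\label{rep_sec}

We apply one form of Nakayama's lemma twice: first to lattices like $M$, then to finite modules like $\Sha_K$.

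\begin{lem}\label{gen_lem}
  Let $X$ be a finitely generated $\ZZ_p[G]$-module such that $X_N$ is a cyclic $\ZZ_p$-module.
  Then $X=\ZZ_p[N]\,x$ for some $x$ with $\sigma x=\pm x$.
  If $X_N=0$, then $X=0$.
\end{lem}
\begin{proof}
  As $p$ is odd, the involution $\sigma$ acts on the cyclic module $X_N$ by a sign $\varepsilon$.
  If $y\in X$ lifts a generator of $X_N$, then so does $x=\tfrac12(y+\varepsilon\sigma y)$, and $\sigma x=\varepsilon x$.
  The ring $\ZZ_p[N]$ is local and $\tau-1$ lies in its maximal ideal, so both claims follow from Nakayama's lemma.
\end{proof}

\begin{prop}\label{lattice_prop}
  Let $X$ be a lattice with $H^1(N,X)=0$ and $\rk X^N\leq 1$.
  Then $X$ is isomorphic to $0$, $\ZZ_p$, $\twist{\ZZ}_p$, $B$ or $\twist{B}$.
\end{prop}
\begin{proof}
  Assume that $X\neq 0$.
  As $N$ is cyclic, the vanishing of $H^1(N,X)$ says that the norm map $X_N\to X^N$ is injective.
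  Hence $X_N$ is cyclic, and Lemma~\ref{gen_lem} provides a generator $x$ and shows that $X^N\neq 0$.
  Replacing $X$ by $\twist{X}$ if necessary, we have $\sigma x=x$.
  Then $gH\mapsto gx$ defines a surjection $B\to X$.

  The $\QQ_p[N]$-module $B\otimes\QQ_p$ is the sum of the two simple modules $\QQ_p$ and $\QQ_p(\zeta_p)$.
  Its quotient $X\otimes\QQ_p$ has non-zero $N$-invariants, so it is either $\QQ_p$ or all of $B\otimes\QQ_p$.
  In the first case $G$ fixes $x$ and $X\cong\ZZ_p$.
  In the second case $B\to X$ is an isomorphism.
\end{proof}

\begin{prop}\label{pairing_prop}
  Let $X$ be a finite $\ZZ_p[G]$-module with a non-degenerate, alternating and $G$-invariant pairing $X\times X\to\QZp$.
  If $X^N$ is cyclic, then $X=0$.
\end{prop}
\begin{proof}
  The orthogonal complement of $(\tau-1)X$ is $X^N$.
  So $X_N$ is dual to $X^N$ and hence cyclic.
  Take $x$ as in Lemma~\ref{gen_lem}.
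  For every $i$, we have
  \[
    \langle\tau^i x,x\rangle=\langle\sigma\tau^i x,\sigma x\rangle=\langle\tau^{-i}x,x\rangle=\langle x,\tau^i x\rangle=-\langle\tau^i x,x\rangle .
  \]
  As $p$ is odd, $x$ is orthogonal to all $\tau^i x$, and these generate $X$.
  Therefore $x=0$ and $X=0$.
\end{proof}

\section{Descent for Tate-Shafarevich groups}\label{descent_sec}

We begin with the two classical results that we quote.

\begin{thm}[Cassels~\cite{cassels4,cassels7}]\label{cassels_thm}
  Let $L/k$ be a finite Galois extension such that $\Sha_L$ is finite.
  \begin{enumerate}[label={\textup{(\alph*)}}]
    \item\label{pairing_item} The Cassels-Tate pairing $\Sha_L\times\Sha_L\to\QZp$ is non-degenerate, alternating and invariant under $\Gal(L/k)$.
    \item\label{seq_item} The sequence
    \[
      \xymatrix@1{0\ar[r] & \Sha_L\ar[r] & W_L\ar[r]^{\loc} & V_L\ar[r]^-{\lambda_L} & \Hom\bigl(E(L),\QZp\bigr)\ar[r] & 0}
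    \]
    is exact, where $\lambda_L(\xi)$ sends $P$ to the sum $\sum_v (P,\xi_v)_v$ of the local Tate pairings.
  \end{enumerate}
\end{thm}

See also Section~I.6 and Theorem~II.5.6 in~\cite{milne}, and~\cite{gat} for the $p$-primary form of~\ref{seq_item}.
The invariance in~\ref{pairing_item} holds by transport of structure, since the pairing is canonical and $E$ is defined over $k$.

The local Tate pairing is the invariant of a cup product in the Brauer group, so restriction from $k_v$ to $K_w$ multiplies it by $[K_w:k_v]$.
Summing over all places, we obtain
\begin{equation}\label{degree_eq}
  \lambda_K(\res\xi)(P)=2p\cdot\lambda_k(\xi)(P)\qquad\text{for all $\xi\in V_k$ and $P\in E(k)$.}
\end{equation}

Next, let $L$ be $k$ or $F$ and let $\Gamma=\Gal(K/L)$.
For $i\geq 1$, the $p$-primary part of $H^i\bigl(\Gamma,E(K)\bigr)$ is $H^i(\Gamma,M)$, because $\ZZ_p$ is flat over $\ZZ$.
So the $p$-primary part of the inflation-restriction-transgression sequence for $E$ is the exact sequence
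\begin{equation}\label{infres_seq}
  \xymatrix@1{0\ar[r] & H^1(\Gamma,M)\ar[r] & W_L\ar[r]^{\res} & W_K^{\Gamma}\ar[r] & H^2(\Gamma,M).}
\end{equation}

\begin{lem}\label{descent_lem}
  Under hypotheses~\ref{sha_hyp} and~\ref{loc_hyp}, we have $H^1(N,M)=0$, and $\Sha_K^N$ injects into $H^2(N,M)$.
\end{lem}
\begin{proof}
  As $p$ is odd, $\Sha_F$ is the sum of its two eigenspaces under $\Gal(F/k)$, which are $\Sha(E/k)[p^\infty]$ and $\Sha(\twist{E}/k)[p^\infty]$.
  Thus $\Sha_F=0$ by~\ref{sha_hyp}.
  If $a\in W_F$ restricts to an element of $\Sha_K$, then $\loc(a)=0$ by Proposition~\ref{local_prop}, and hence $a=0$.
  In other words, $\res\colon W_F\to W_K^N$ is injective and its image meets $\Sha_K^N$ trivially.
  Both claims now follow from~\eqref{infres_seq} with $L=F$.
\end{proof}

\section{The Galois module structure}\label{galmod_sec}

We can now rule out the trivial module.

\begin{prop}\label{growth_prop}
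  Under hypotheses~\ref{sha_hyp} and~\ref{loc_hyp}, the lattice $M$ is isomorphic to neither $\ZZ_p$ nor~$\twist{\ZZ}_p$.
\end{prop}
\begin{proof}
  Exchanging $E$ and $\twist{E}$ preserves all assumptions and replaces $M$ by $\twist{M}$.
  So it is enough to derive a contradiction from $M\cong\ZZ_p$.
  In that case $H^2(\Gamma,M)\cong\Hom(\Gamma,\QZp)$ has order $p$ for $\Gamma=N$, and it is zero for $\Gamma=G$, since the abelianisation of $G$ has order~$2$.

  By Lemma~\ref{descent_lem}, the group $\Sha_K^N$ is cyclic.
  Theorem~\ref{cassels_thm}\ref{pairing_item} and Proposition~\ref{pairing_prop} then give $\Sha_K=0$.
  Further $E(k)\otimes\ZZ_p=M^G=M$, so $\lambda_k$ and $\lambda_K$ have the same target, which is isomorphic to $\QZp$.
  From Theorem~\ref{cassels_thm}\ref{seq_item} and~\eqref{degree_eq}, we obtain a commutative diagram with exact rows:
  \[
    \xymatrix{
      0\ar[r] & W_K\ar[r]^{\loc} & V_K\ar[r]^-{\lambda_K} & \QZp\ar[r] & 0 \\
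      0\ar[r] & W_k\ar[r]^{\loc}\ar[u]^{\res} & V_k\ar[r]^-{\lambda_k}\ar[u]^{\res} & \QZp\ar[r]\ar[u]_{[2p]} & 0.
    }
  \]
  Choose $\xi\in V_k$ such that $\lambda_k(\xi)$ has order $p$.
  Then $\lambda_K(\res\xi)=0$, so there is a unique $b\in W_K$ with $\loc(b)=\res(\xi)$.
  As $G$ fixes $\res(\xi)$, it fixes $b$ by uniqueness.
  Because $H^2(G,M)=0$, the sequence~\eqref{infres_seq} shows that $b=\res(a)$ for some $a\in W_k$.
  Now $\loc(a)$ and $\xi$ have the same image in $V_K$, so they are equal by Proposition~\ref{local_prop}.
  Hence $\lambda_k(\xi)=0$, contrary to the choice of~$\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
  We have $\rk M^N=\rk E(k)+\rk\twist{E}(k)\leq 1$ by~\ref{rk_hyp} and $H^1(N,M)=0$ by Lemma~\ref{descent_lem}.
  Propositions~\ref{lattice_prop} and~\ref{growth_prop} leave only $0$, $B$ and $\twist{B}$ as possibilities for $M$.
  In these three cases the ranks of $M^G=E(k)\otimes\ZZ_p$ and $\twist{M}^G\cong\twist{E}(k)\otimes\ZZ_p$ are $(0,0)$, $(1,0)$ and $(0,1)$ respectively, which proves the table.

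  In each case $M$ is free over $\ZZ_p[N]$.
  Hence $H^2(N,M)=0$, and $\Sha_K^N=0$ by Lemma~\ref{descent_lem}.
  Since $N$ and $\Sha_K$ are finite $p$-groups, this implies that $\Sha_K=0$.
\end{proof}

Hypothesis~\ref{loc_hyp} entered only through Proposition~\ref{local_prop}.
The theorem therefore also holds for ramified extensions $K/F$ if we replace~\ref{loc_hyp} by the condition that $H^1\bigl(\Gal(K_w/F_u),E(K_w)\bigr)=0$ for all places $w\mid u$.
Some local condition is necessary: in Example~H of~\cite{vw}, where $p=3$, the curve is 82a1 and $K$ is the splitting field of $x^3+2x-2$ over $\QQ$, hypotheses~\ref{sha_hyp} and~\ref{rk_hyp} hold and yet $M\cong\ZZ_3$.

\end{document}
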